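\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\dotminus}{\mathbin{\dot-}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Two-Division Normal Form and Two-Operation Bases\\
for the Kalm\'ar Elementary Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Prunescu and Sauras-Altuzarra showed that linear recurrence sequences, such
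as the Fibonacci numbers, have closed forms with one integer division and
one remainder. We prove that the shape of their Fibonacci formula is
universal. Every Kalm\'ar elementary function, in any number of variables,
can be written as
\[
  f=\left\lfloor\frac{2^a}{2^b-2^c-1}\right\rfloor\bmod 2^d,
\]
where $a,b,c,d$ are built from the inputs and constants by addition,
subtraction, and $2^x$ alone. Subtraction can be avoided as well: every
elementary function equals $(A\bmod B)\bmod C$ for terms $A,B,C$ in
addition and $2^x$. For predicates one division suffices, and this is
optimal. We then show that addition is redundant in the recent
variable-base basis of Shunia, and that two ordinary operations generate
the whole class:
\[
  \langle\lfloor x/y\rfloor,\ x^y\rangle
  =\langle x\bmod y,\ x^y\rangle=\E.
\]
Finally, we determine all substitution bases that can be formed from the
seven standard arithmetic operations.
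\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\N=\{0,1,2,\ldots\}$. For a set $\mathcal B$ of operations on $\N$,
the class $\langle\mathcal B\rangle$ consists of the functions given by
finite terms in variables, natural-number constants, and members of
$\mathcal B$. We call $\mathcal B$ a \emph{substitution basis} if
$\langle\mathcal B\rangle$ is the class $\E$ of Kalm\'ar elementary
functions. These are the functions that a Turing machine computes in time
bounded by a tower of exponentials of fixed height~\cite{Ritchie1963}.
Our conventions are $x\dotminus y=\max\{x-y,0\}$,
$\lfloor x/0\rfloor=0$, $x\bmod0=x$, and $0^0=1$.

Grzegorczyk~\cite{Grzegorczyk1953} raised the question of finite bases, and
R\"odding~\cite{Rodding1964} proved that $\E$ has one. Bases made of
ordinary arithmetic operations were found by Mazzanti~\cite{Mazzanti2002}
and Marchenkov~\cite{Marchenkov2007}; one of them is
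$\{x+y,\,x\dotminus y,\,\lfloor x/y\rfloor,\,2^x\}$. The smallest such bases
known so far have three members:
\begin{equation}\label{eq:known}
  \langle x+y,\ x\bmod y,\ 2^x\rangle=\E,\qquad
  \langle x+y,\ \lfloor x/y\rfloor,\ x^y\rangle=\E.
\end{equation}
The first is due to Prunescu, Sauras-Altuzarra, and
Shunia~\cite[Theorem~1]{PSS2026}. The second is due to
Shunia~\cite[Theorems~1 and~2]{Shunia2026}, who also proved
\begin{equation}\label{eq:shunia-negative}
  \langle x+y,\ xy,\ \lfloor x/y\rfloor,\ 2^x\rangle\neq\E.
\end{equation}

A basis theorem says that every elementary function has a closed form. It
does not say how simple that form can be. The general constructions pass
through terms for binomial coefficients, greatest common divisors, and
Hamming weights. They place divisions inside exponents, and those
exponents inside further divisions. This is so for the universal term of
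Istrate, Prunescu, and Shunia~\cite{IPS2026}, and also for the much shorter
programs for the $n$-th prime given by Shunia and
Prunescu~\cite{SP2026}.

Far simpler formulas are known for special functions. Prunescu and
Sauras-Altuzarra~\cite{PS2024} represented C-recursive sequences of natural
numbers in the \emph{div-mod} form $\lfloor A/B\rfloor\bmod C$, with
$A,B,C$ free of division. Prunescu~\cite{Prunescu2024} and Prunescu and
Shunia~\cite{PS2025} obtained related \emph{mod-mod} forms. For $n\geq1$,
the $n$-th Fibonacci number is
\begin{equation}\label{eq:fibonacci}
  \left\lfloor\frac{3^{n^2+n}}{3^{2n}-3^n-1}\right\rfloor\bmod3^n
  =\Bigl(3^{n^2+n}\bmod(3^{2n}-3^n-1)\Bigr)\bmod3^n.
\end{equation}
Formulas of the same kind give binomial
coefficients~\cite{Robinson1952,Shunia2026} and greatest common
divisors~\cite{PSgcd}. Each of them reads off a coefficient of a rational
generating function attached to the problem. We prove that no such
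structure is needed: the shape~\eqref{eq:fibonacci} already contains all of
$\E$.

Put
\[
  \cP=\langle x+y,\ 2^x\rangle,\qquad
  \cP^\pm=\{A-B:A,B\in\cP\}.
\]
Equations and inequalities between functions are meant to hold at every
input. Each $f\in\E$ is bounded by a tower of fixed height, so $f<2^d$ for
some $d\in\cP$. We prove three main theorems.

\begin{theorem}[Trinomial normal form]\label{thm:normal}
Let $f:\N^r\to\N$ be elementary, and let $d\in\cP$ satisfy $f<2^d$. There
are $a,b,c\in\cP^\pm$ with $a\geq b>c>d$ such that
\begin{equation}\label{eq:normal}
  f=\left\lfloor\frac{2^a}{2^b-2^c-1}\right\rfloor\bmod2^d
   =\Bigl(2^a\bmod(2^b-2^c-1)\Bigr)\bmod2^d.
\end{equation}
\end{theorem}

Thus every arithmetic term, however many quotients and remainders it
contains, is equal to a term with two. The $n$-th prime, Euler's totient,
and the $n$-th decimal digit of $\pi$ are all of the
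form~\eqref{eq:normal}. With one more summand in the modulus, the normal
form fits inside the first basis of~\eqref{eq:known}.

\begin{theorem}[Two remainders]\label{thm:positive}
For $f$ and $d$ as above, there are $a_0,a_1,a_2,a_3\in\cP$, all greater
than $d$, such that
\begin{equation}\label{eq:positive}
  f=\Bigl(2^{a_0}\bmod(2^{a_1}+2^{a_2}+2^{a_3}+1)\Bigr)\bmod2^d.
\end{equation}
In particular,
$\E=\{(A\bmod B)\bmod C:\ A,B,C\in\langle x+y,2^x\rangle\}$.
\end{theorem}

Both normal forms are constructed effectively from a machine for $f$ and
a tower bounding its running time. Their proofs use no earlier basis
theorem. The third result reduces the number of operations from three to
two.

\begin{theorem}[Two-operation bases]\label{thm:two}
We have
\[
  \langle\lfloor x/y\rfloor,\ x^y\rangle
  =\langle x\bmod y,\ x^y\rangle=\E.
\]
Consequently each of the operations $\lfloor x^y/z\rfloor$ and
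$x^y\bmod z$ is a substitution basis by itself.
\end{theorem}

Bases with a single binary operation are known, but those operations are
defined by cases designed for the purpose~\cite[Section~5]{PSS2026}.
Among the standard operations, Theorem~\ref{thm:two} cannot be improved.
Theorem~\ref{thm:classification} lists all minimal bases formed from
$x+y$, $x\dotminus y$, $xy$, $\lfloor x/y\rfloor$, $x\bmod y$, $2^x$, and
$x^y$. There are exactly seven.

The normal form is proved in three steps. First, we write $f(\mathbf x)$
as the number of members of one finite arithmetic progression that share
no binary one with a given mask. Second, we convert this count into a
single coefficient of $1/(1-z^\alpha-z^\beta)$, taken modulo a power of two.
Such a coefficient is a sum of entries of Pascal's triangle along a line.
We choose the line so that its entries are congruent to $1$ at the members
being counted and to $0$ at all others. Third, we extract the coefficient
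as a block of binary digits. The two lags and the index of the coefficient
are quotients of division-free terms. Their denominators are absorbed into
the radix used for the extraction, so no division remains in an exponent.

Several ingredients are classical. The first step uses computation
tableaux~\cite{Cook1971}. Packing unknowns into one integer and testing
masks by the parity of a binomial coefficient are methods of Matiyasevich
and Jones~\cite{Jones1982,JM1984}. Digit extraction goes back to
Robinson~\cite{Robinson1952} and was developed for generating functions
in~\cite{PS2024}; the passage from div-mod to mod-mod is that
of~\cite{PS2025}. Shunia~\cite{Shunia2026} uses a trinomial with consecutive
lags to isolate one binomial coefficient. The new point is that, for
general lags, the sum along the line performs an arbitrary bounded count.
For the first basis of Theorem~\ref{thm:two} we follow Shunia's plan of
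encoding a function in an exponent and recovering it from a geometric
sequence, and we carry it out without addition.

Section~\ref{sec:closure} introduces the term classes.
Sections~\ref{sec:progression}--\ref{sec:normal} contain the three steps
above. Section~\ref{sec:two} proves Theorem~\ref{thm:two}, and
Section~\ref{sec:classification} classifies the arithmetic bases.
Section~\ref{sec:predicates} gives consequences for predicates, universal
terms, and computational complexity.

\section{Basic constructions with a common denominator}\label{sec:closure}

All functions in this section depend on a fixed tuple
$\mathbf x=(x_1,\ldots,x_r)$. Multiplication is not a generator of $\cP$,
so we work in a subclass that is closed under it. Let $\cD\subseteq\cP$ be
the set of finite sums, possibly empty, of functions $2^T$ with $T\in\cP$.
Put $\cZ=\{A-B:A,B\in\cD\}$. Let $\cK$ be the set of functions
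$F:\N^r\to\Z$ such that $VF\in\cZ$ for some everywhere positive $V\in\cZ$.
We call $V$ a \emph{denominator} of $F$.

\begin{lemma}[Closure properties]\label{lem:closure}
\leavevmode
\begin{enumerate}
\item[(i)] The class $\cD$ contains $\N$ and is closed under addition,
multiplication, and $2^x$. Hence $\cZ$ is a ring contained in $\cP^\pm$.
\item[(ii)] The class $\cK$ is a ring containing $\cZ$, and finitely many
of its members always have a common denominator.
\item[(iii)] If $T\in\cP^\pm$ and $T\geq0$, then $2^T\in\cK$.
\item[(iv)] If $F_1,F_2\in\cK$, $F_2>0$, and $F_1/F_2$ is integer-valued,
then $F_1/F_2\in\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) follows from $1=2^0$, $2^T2^{T'}=2^{T+T'}$, and
$\cD\subseteq\cP$. A product of denominators is a common denominator, and
it is also a denominator for the sum, difference, and product of the
functions concerned. This gives~(ii). If $T=T_+-T_-$ with $T_\pm\in\cP$,
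then $2^{T_-}$ is a denominator of $2^T$. Finally, if $V_i$ is a
denominator of $F_i$, then $V_1(V_2F_2)$ is a denominator of $F_1/F_2$.
\end{proof}

\section{Counting in one arithmetic progression}\label{sec:progression}

Write $u\wedge v$ for the bitwise conjunction of $u,v\in\N$, and put
$\exp_0(x)=x$ and $\exp_{h+1}(x)=2^{\exp_h(x)}$.

Consider binary words $e_0\cdots e_{n-1}$ of length $n\geq1$. A \emph{rule}
of width $w\geq1$ consists of a set $J\subseteq\{0,\ldots,n-1\}$, offsets
$s_1,\ldots,s_w\in\{0,\ldots,n-1\}$, and bits
$\varepsilon_1,\ldots,\varepsilon_w$, where $p+s_h<n$ for all $p\in J$ and
all $h$. A word \emph{obeys} the rule if there is no $p\in J$ with
\[
  (e_{p+s_1},\ldots,e_{p+s_w})=(\varepsilon_1,\ldots,\varepsilon_w).
\]
A \emph{pattern system} is a finite list of rules for the same $n$, and a
\emph{solution} is a word that obeys them all.

A pattern system depending on $\mathbf x$ is \emph{uniform} if the
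following conditions hold. The number of rules, their widths, and their
bits are independent of $\mathbf x$. The length $n$ belongs to $\cD$, and
the offsets belong to $\cP^\pm$. Each set $J$ has the form
\begin{equation}\label{eq:J}
  J=\{\kappa i:i_0\leq i<i_1\},
\end{equation}
with a constant integer $\kappa\geq1$ and functions $i_0,i_1\in\cP^\pm$
satisfying $0\leq i_0\leq i_1$.

\begin{lemma}[Tableaux]\label{lem:tableau}
Let $g\in\E$ and $m\in\cD$ satisfy $m\geq1$ and $g<2^m$. There is a uniform
pattern system with exactly $g(\mathbf x)$ solutions, each of which has
$e_0=0$.
\end{lemma}

\begin{proof}
Take a deterministic machine with one two-way infinite tape which, started
on the first letter of
\[
  \#1^{x_1}\#\cdots\#1^{x_r}\#y\qquad(y\in\{0,1\}^m),
\]
accepts if the number with binary expansion $y$ is less than
$g(\mathbf x)$, and rejects otherwise. It accepts for exactly
$g(\mathbf x)$ words $y$. The input length is
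$\nu=x_1+\cdots+x_r+r+1+m\in\cP$. Since $g$ is elementary, we may assume
that the machine halts within $T=\exp_h(\nu)$ steps for a fixed $h\geq1$.
Then $T\in\cD$ and $T\geq\nu$. After halting, the configuration stays
unchanged.

Describe a configuration by a row of $W=2T+5$ letters, with columns
numbered from zero. A letter records a tape symbol and, if the head is
there, the state. Let the input begin in column $T+2$. At times
$0,\ldots,T$, the first two and last two columns contain the blank letter
$\square$ with no head. Each letter at the next time is a fixed function
$\phi$ of the present letter and its two neighbors, and
$\phi(\square,\square,\square)=\square$.

Concatenate the $T+1$ rows into a word
$\omega_0\cdots\omega_{(T+1)W-1}$. We claim that the words arising from
accepted inputs are exactly those satisfying these conditions:
\begin{enumerate}
\item[(a)] $\omega_0\cdots\omega_{W-1}$ is the initial row for some
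$y\in\{0,1\}^m$, and $\omega_W=\square$;
\item[(b)] $\omega_{i+W+1}=\phi(\omega_i,\omega_{i+1},\omega_{i+2})$ for
$0\leq i<TW-1$;
\item[(c)] no letter contains the rejecting state.
\end{enumerate}
The word of a computation satisfies~(b) also across the end of a row,
because all four letters involved are then blank. Conversely, (a) and~(b)
determine the whole word from $y$. Condition~(c) then expresses
acceptance. This proves the claim.

Condition~(a) splits $\{0,\ldots,W\}$ into a fixed number of intervals,
possibly empty, and restricts the letters in each interval to a fixed set.
Therefore (a)--(c) amount to a fixed finite list of requirements of the
following kind: for no $i$ with $i_0\leq i<i_1$ does
$(\omega_{i+t})_{t\in S}$ equal a prescribed tuple of letters. Here
$i_0,i_1\in\cP^\pm$, and $S$ is $\{0\}$ or $\{0,1,2,W+1\}$.

By adding unused letters and extending $\phi$ arbitrarily, we may assume
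throughout that the alphabet is $\{0,1\}^\kappa$, with
$\square=0\cdots0$. The word then has $n=\kappa(T+1)W\in\cD$ bits. Each
requirement becomes a rule with position set~\eqref{eq:J} and offsets
$\kappa t+j$, where $t\in S$ and $0\leq j<\kappa$. The system is uniform,
and $\omega_0=\square$ gives $e_0=0$.
\end{proof}

The next lemma tests all rules at once by applying one affine function to
the code of the word.

\begin{lemma}[One progression and one mask]\label{lem:mask}
Consider a pattern system of length $n$ with $k$ rules. Let $Q=2^\rho\geq2$
be at least twice the width of every rule, and put
\[
  I=\frac{Q^n-1}{Q-1},\qquad \ell=\rho(2n+1)(k+1).
\]
There are $K,D,M\in\N$ with
\begin{equation}\label{eq:bounds}
  D<K,\qquad KI+D<2^\ell,\qquad M<2^\ell,
\end{equation}
such that $e_0\cdots e_{n-1}\mapsto\sum_ie_iQ^i$ is a bijection from the
solutions onto
\begin{equation}\label{eq:Sigma}
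  \Sigma=\{e\in\{0,\ldots,I\}:(Ke+D)\wedge M=0\}.
\end{equation}
If the system is uniform and $\rho$ is constant, then $\ell\in\cD$ and
$I,K,D,M\in\cK$.
\end{lemma}

\begin{proof}
For $0\leq e\leq I$, write $e^{[1]}=e$ and $e^{[0]}=I-e$. Number the rules
$0,\ldots,k-1$. If rule $j$ has data $J,w,s_h,\varepsilon_h$, define
\[
  G_j=\sum_{p\in J}Q^{n+p},\qquad
  L_j(e)=\sum_{h=1}^wQ^{n-s_h}e^{[\varepsilon_h]}
         +\Bigl(\frac Q2-w\Bigr)G_j,\qquad
  M_j=\frac Q2G_j.
\]
Put also $L_k(e)=e$ and $M_k=(Q-2)I$.

The condition $L_k(e)\wedge M_k=0$ says that every base-$Q$ digit of $e$ is
$0$ or $1$, that is, that $e$ codes a binary word. Suppose that it holds.
Then $I-e$ codes the complementary word. For $j<k$, the base-$Q$ digits of
the summands of $L_j(e)$ add up to at most $Q/2$ in each position, so there
are no carries. For $p\in J$, the digit in position $n+p$ is
\[
  \frac Q2-w+\#\{h:e_{p+s_h}=\varepsilon_h\}.
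\]
It has the bit of weight $Q/2$ exactly when the forbidden pattern occurs at
$p$. Hence the word obeys rule $j$ if and only if $L_j(e)\wedge M_j=0$.

For all $0\leq e\leq I$ and $0\leq j\leq k$, the numbers $L_j(e)$ and $M_j$
are nonnegative and at most $(Q/2)Q^nI<Q^{2n}$. Set
\[
  Y=Q^{2n+1},\qquad L(e)=\sum_{j=0}^kY^jL_j(e),\qquad
  M=\sum_{j=0}^kY^jM_j.
\]
These sums are base-$Y$ expansions. Thus $L(e)\wedge M=0$ if and only if
all $k+1$ conditions hold, and $L(I),M<Y^{k+1}=2^\ell$. The function $L$ is
affine, so $L(e)=Ke+D$ with $D=L(0)$ and $K=L(1)-L(0)$. Moreover,
\[
  D\leq(Q^{2n}-1)\frac{Y^k-1}{Y-1}<\frac{Y^k}2,\qquad K+D=L(1)\geq Y^k,
\]
which gives $D<K$.

For a uniform system,
$G_j=Q^n(Q^{\kappa i_1}-Q^{\kappa i_0})/(Q^\kappa-1)$. By
Lemma~\ref{lem:closure}, the functions $G_j$, $I$, $Y$, and $Q^{n-s_h}$
belong to $\cK$, and $\ell\in\cD$. The functions $K,D,M$ are fixed integer
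polynomials in $G_j$, $I$, $Y$, and $Q^{n-s_h}$, so they belong to $\cK$.
\end{proof}

\section{Coefficients of the reciprocal of a trinomial}\label{sec:trinomial}

For integers $1\leq\alpha<\beta$ and $\sigma\in\{1,-1\}$, define
$F^\sigma_{\alpha,\beta}$ by
\begin{equation}\label{eq:series}
  \frac1{1-\sigma z^\alpha-\sigma z^\beta}
  =\sum_{j\geq0}F^\sigma_{\alpha,\beta}(j)z^j.
\end{equation}
For $\sigma=1$ this is the Fibonacci sequence with lags $\alpha$ and
$\beta$. Expanding the geometric series gives
\begin{equation}\label{eq:line}
  F^\sigma_{\alpha,\beta}(N)
  =\sum_{\substack{u,v\geq0\\ \beta u+\alpha v=N}}
     \sigma^{u+v}\binom{u+v}u.
\end{equation}

By Kummer's theorem, $\binom{u+v}u$ is odd if and only if $u\wedge v=0$;
see~\cite{JM1984}. This is enough to count modulo $2$. To count modulo
$q=2^m$, we shall repeat a block of digits $q$ times. The following
standard congruence shows that this raises the corresponding binomial
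coefficient to the $q$-th power.

\begin{lemma}[Block factorization]\label{lem:blocks}
Let $q$ and $X$ be powers of two. Let $u=\sum_{i=0}^tu_iX^i$ and
$v=\sum_{i=0}^tv_iX^i$ with $u_i,v_i\in\N$. Suppose that $u_i+v_i<X$ for
all $i$, and that $q\mid u_i+v_i$ for $i\geq1$. Then
\[
  \binom{u+v}u\equiv\prod_{i=0}^t\binom{u_i+v_i}{u_i}\pmod q.
\]
\end{lemma}

\begin{proof}
We have $(1+z)^{X^i}\equiv1+z^{X^i}\pmod2$. If two integer polynomials are
congruent modulo $2^j$, with $j\geq1$, then their squares are congruent
modulo $2^{j+1}$. Hence $(1+z)^{qX^i}\equiv(1+z^{X^i})^q\pmod q$, and so
\[
  (1+z)^{u+v}\equiv\prod_{i=0}^t\bigl(1+z^{X^i}\bigr)^{u_i+v_i}\pmod q.
\]
The $i$-th factor contributes exponents $jX^i$ with $0\leq j<X$. By
uniqueness of base-$X$ expansions, the monomial $z^u$ arises only from the
choice $j=u_i$ in every factor.
\end{proof}

\begin{lemma}[Trinomial counting]\label{lem:count}
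Let $I,m\geq1$, let $K,D,M,\ell\in\N$ satisfy~\eqref{eq:bounds}, and define
$\Sigma$ by~\eqref{eq:Sigma}. Put
\begin{gather*}
  q=2^m,\qquad X=2^{\ell+m+1},\qquad
  R=q\sum_{i=1}^qX^i=q\,\frac{X^{q+1}-X}{X-1},\\
  \alpha=RK+1,\qquad \beta=qX^{q+1},\qquad
  N=\beta RD+\alpha(RM+\beta I).
\end{gather*}
Then $\alpha<\beta$, and for $\sigma=\pm1$,
\begin{equation}\label{eq:count}
  F^\sigma_{\alpha,\beta}(N)\equiv\sum_{e\in\Sigma}\sigma^e\pmod{2^m}.
\end{equation}
\end{lemma}

\begin{proof}
The number $\alpha$ is odd and $\beta$ is a power of two, so they are
coprime. The integer solutions of $\beta u+\alpha v=N$ are therefore
\[
  u(e)=RD+\alpha e=e+R(Ke+D),\qquad
  v(e)=RM+\beta(I-e)\qquad(e\in\Z).
\]
For $0\leq e\leq I$, both numbers are nonnegative, and their base-$X$
digits are
\begin{equation}\label{eq:digits}
  (u_i,v_i)=
  \begin{cases}
    (e,\ 0),&i=0,\\
    (q(Ke+D),\ qM),&1\leq i\leq q,\\
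    (0,\ q(I-e)),&i=q+1.
  \end{cases}
\end{equation}
Indeed, $I$, $Ke+D$, and $M$ are less than $2^\ell$, so
$u_i+v_i<2q2^\ell=X$ in each case. In particular,
$\alpha\leq u(1)<X^{q+1}<\beta$ and $RM=v(I)<X^{q+1}<\beta$. The latter
inequality gives $v(e)<0$ for $e>I$. Since $D<K$, we also have $RD<\alpha$,
so $u(e)<0$ for $e<0$. Thus the sum~\eqref{eq:line} runs exactly over
$e=0,\ldots,I$.

Apply Lemma~\ref{lem:blocks} to~\eqref{eq:digits}. The first and last
blocks contribute the factor $1$, and the $q$ middle blocks are equal.
Hence
\[
  \binom{u(e)+v(e)}{u(e)}\equiv C(e)^q\pmod q,
  \qquad C(e)=\binom{q(Ke+D)+qM}{q(Ke+D)}.
\]
By Kummer's theorem, $C(e)$ is odd exactly when $e\in\Sigma$. In that case
$C(e)^q\equiv1\pmod q$, because the group of units modulo $q$ has order
$q/2$. Otherwise $C(e)^q$ is divisible by $2^q$, and hence by $q$.
Finally, $u(e)+v(e)\equiv e\pmod2$, since $R$ and $\beta$ are even.
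Substitution in~\eqref{eq:line} proves~\eqref{eq:count}.
\end{proof}

\section{Digit extraction and the normal forms}\label{sec:normal}

The parameters $\alpha$ and $N$ involve exact quotients. In the extraction
they appear only after multiplication by the logarithm of the radix, and
we choose that logarithm to be a multiple of their denominator.

\begin{lemma}[Extraction without inner divisions]\label{lem:extraction}
Let $g\in\E$ and $m\in\cD$ satisfy $m\geq1$ and $g<2^m$. There are
$a,b,c\in\cP^\pm$ with $a\geq b>c>m$ such that, at every input and for
$\sigma=\pm1$,
\begin{equation}\label{eq:extraction}
  \frac{2^a}{2^b-\sigma2^c-\sigma}=t_\sigma+\eta_\sigma,
  \qquad t_\sigma\in\Z,\qquad t_\sigma\equiv g\pmod{2^m},
  \qquad|\eta_\sigma|\leq\frac14.
\end{equation}
Moreover, $\eta_1\geq0$.
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{lem:tableau}, \ref{lem:mask}, and~\ref{lem:count} in
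turn. The set $\Sigma$ has $g$ elements, all even. Therefore
\[
  F^\sigma_{\alpha,\beta}(N)\equiv g\pmod{2^m}\qquad(\sigma=\pm1).
\]
Since $\ell,m\in\cD$, the functions $q$, $X$, and
$X^{q+1}=2^{(\ell+m+1)(q+1)}$ belong to $\cD$. Lemma~\ref{lem:closure} then
gives $R,\alpha,\beta,N\in\cK$. Let $V$ be a common denominator of
$\alpha,\beta,N$, and put
\[
  \lambda=V(VN+m+4),\qquad
  a=\lambda(N+\beta),\qquad b=\lambda\beta,\qquad
  c=\lambda(\beta-\alpha).
\]
The functions $V\alpha$, $V\beta$, $VN$, and $m$ belong to the ring $\cZ$.
Hence $a,b,c\in\cZ\subseteq\cP^\pm$. Also $\lambda\geq N+m+4$ and
$1\leq\alpha<\beta$, so $a\geq b>c>m$.

Write $F=F^\sigma_{\alpha,\beta}$, with $F(j)=0$ for $j<0$. We have
$F(0)=1$ and $F(j)=\sigma F(j-\alpha)+\sigma F(j-\beta)$ for $j\geq1$, so
$|F(j)|\leq2^j$ by induction. Thus~\eqref{eq:series} converges at
$z=2^{-\lambda}$, and
\[
  \frac{2^a}{2^b-\sigma2^c-\sigma}
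  =\frac{2^{\lambda N}}{1-\sigma2^{-\lambda\alpha}-\sigma2^{-\lambda\beta}}
  =\sum_{j\geq0}F(j)2^{\lambda(N-j)}.
\]
Let $t_\sigma$ be the sum over $j\leq N$. It is an integer congruent to
$F(N)$ modulo $2^\lambda$, and hence to $g$ modulo $2^m$. The remaining
sum $\eta_\sigma$ satisfies
\[
  |\eta_\sigma|\leq2^N\sum_{i\geq1}2^{(1-\lambda)i}
  \leq2^{N+2-\lambda}\leq\frac14.
\]
For $\sigma=1$ all its terms are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Use Lemma~\ref{lem:extraction} with $g=f$, $m=2^d\in\cD$, and $\sigma=1$.
Note that $m>d$. For $B=2^b-2^c-1>0$ we obtain
$\lfloor2^a/B\rfloor=t_1\equiv f\pmod{2^d}$. Since $2^a\equiv0$ and
$B\equiv-1$ modulo $2^d$, we also have
\[
  2^a\bmod B=2^a-t_1B\equiv f\pmod{2^d}.
\]
Both identities in~\eqref{eq:normal} now follow from $0\leq f<2^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $g$ be the least nonnegative residue of $1-2f$ modulo $2^{d+1}$. This
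function is elementary. Use Lemma~\ref{lem:extraction} with
$m=2^d\geq d+1$ and $\sigma=-1$. Then $t_{-1}=2t+1$ for an integer
$t\equiv-f\pmod{2^d}$, and
\begin{equation}\label{eq:middle}
  t+\frac38\leq\frac{2^a}{2(2^b+2^c+1)}\leq t+\frac58.
\end{equation}
Write $a=a_+-a_-$, $b=b_+-b_-$, and $c=c_+-c_-$, with all six parts in
$\cP$. Put $h=a_++a_-+b_-+c_-$, so that $h\geq a>d$, and define
\[
  a_0=h+a,\qquad a_1=h+b+1,\qquad a_2=h+c+1,\qquad a_3=h+1.
\]
The negative parts cancel, so these four functions belong to $\cP$. Let
$B=2^{a_1}+2^{a_2}+2^{a_3}+1$. The fraction in~\eqref{eq:middle} equals
$2^{a_0}/(B-1)$, and
\[
  0<\frac{2^{a_0}}{B-1}-\frac{2^{a_0}}B
   =\frac{2^{h+a}}{B(B-1)}\leq\frac{2^{h+a}}{2^{2h+2}}\leq\frac14.
\]
Hence $\lfloor2^{a_0}/B\rfloor=t$. As $2^{a_0}\equiv0$ and $B\equiv1$
modulo $2^d$,
\[
  2^{a_0}\bmod B=2^{a_0}-tB\equiv-t\equiv f\pmod{2^d}.
\]
This proves~\eqref{eq:positive}. Conversely, every function
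$(A\bmod B)\bmod C$ with $A,B,C\in\cP$ is elementary.
\end{proof}

\begin{remark}[Three summands are needed]
The denominator in the first form of~\eqref{eq:normal} cannot be replaced
by $2^b\pm2^c$. For $k\geq2$ the binary expansion of $1/(2^k-1)$ has period
$0^{k-1}1$, and for $k\geq1$ that of $1/(2^k+1)$ has period $0^k1^k$.
Neither contains the block $1011$, and the expansion of a power of two
does not contain it either. Such a formula therefore never takes the value
eleven.
\end{remark}

\section{Two-operation bases}\label{sec:two}

Put $\cQ=\langle\lfloor x/y\rfloor,x^y\rangle$ and
$\cR=\langle x\bmod y,x^y\rangle$. In each class the first task is to
produce two large consecutive integers without adding or subtracting.

\subsection{Division and exponentiation}

Here the starting point is the identity
\begin{equation}\label{eq:third}
  Z-1=3\lfloor Z/3\rfloor\qquad\text{for $Z$ a power of $4$}.
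\end{equation}

\begin{lemma}[Product, successor, and predecessor]\label{lem:successor}
The class $\cQ$ contains multiplication. It also contains functions that
agree with $x+1$ and with $x-1$ for all $x\geq1$.
\end{lemma}

\begin{proof}
For multiplication we use the double quotient
of~\cite[Section~2]{Shunia2026}, with a numerator that needs no addition.
Put $Z=(4^x)^y$ and $k=\lfloor\lfloor Z/x\rfloor/y\rfloor$. If $n=xy\geq1$,
then $k=\lfloor4^n/n\rfloor\geq n$, and $Z=kn+j$ with $0\leq j<n\leq k$.
Hence $\lfloor Z/k\rfloor=xy$. If $xy=0$, then $k=0$ and the same identity
holds by convention.

Now let $x\geq1$, $Z=16^x$, and $k=\lfloor Z/x\rfloor$. We claim that
\begin{equation}\label{eq:successor}
  x+1=\left\lfloor\frac{xZ^k}{(3\lfloor Z/3\rfloor)^k}\right\rfloor.
\end{equation}
By~\eqref{eq:third}, the fraction is $x\exp(\tau)$, where
$\tau=k\ln\bigl(Z/(Z-1)\bigr)$ lies between $k/Z$ and $k/(Z-1)$. Since
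$Z\geq6x^2$,
\[
  \tau>\frac1x-\frac1Z\geq\frac1x-\frac1{6x^2}
  \geq\frac1x-\frac1{2x^2}+\frac1{3x^3}\geq\ln\Bigl(1+\frac1x\Bigr).
\]
Since $Z\geq16$ and the logarithm is concave,
\[
  \tau<\frac{16}{15x}<\frac{\ln3}x\leq\ln\Bigl(1+\frac2x\Bigr).
\]
Thus the fraction lies strictly between $x+1$ and $x+2$, which
proves~\eqref{eq:successor}. Finally, as in~\cite{Shunia2026},
$x-1=\lfloor x^2/(x+1)\rfloor$.
\end{proof}

The next lemma is the addition-free form of Shunia's uniform power
encoding. It follows from the normal form because the trinomial can be
built from two predecessors.

\begin{lemma}[Elementary exponents]\label{lem:exponents}
For every $k\in\E$, some function in $\cQ$ agrees with $z^{k(\mathbf x)}$
for all $z\geq1$ and all $\mathbf x$.
\end{lemma}

\begin{proof}
Induction on terms, using $2^{T+T'}=2^T2^{T'}$, shows that $2^T\in\cQ$ for
every $T\in\cP$. One division extends this to nonnegative $T\in\cP^\pm$.
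Take $a,b,c,d$ for the function $k$ from Theorem~\ref{thm:normal}. By
Lemma~\ref{lem:successor},
\[
  B=2^c(2^{b-c}-1)-1\qquad\text{and}\qquad t=\lfloor2^a/B\rfloor
\]
belong to $\cQ$. Since $k=t-2^d\lfloor t/2^d\rfloor$, the power $z^k$ is
the exact quotient of $z^t$ by $z^{2^d\lfloor t/2^d\rfloor}$.
\end{proof}

\subsection{Remainder and exponentiation}

Here we use $2^Z\equiv-1\pmod Z$ for $Z=3,9,27,\ldots$, which follows by
repeated cubing from $2^3\equiv-1\pmod3$. We combine it with the familiar
congruence $(1\pm Z)^k\equiv1\pm kZ\pmod{Z^2}$.

\begin{lemma}[Addition]\label{lem:addition}
Addition belongs to $\cR$.
\end{lemma}

\begin{proof}
Put $Z=9^{(2^x)^y}$, a power of three greater than $xy+2$. The two
congruences give
\[
  Z-1=2^Z\bmod Z,\qquad Z+1=(Z-1)^{2^Z}\bmod Z^2.
\]
For the second identity, note that the exponent $2^Z$ is even and
congruent to $-1$ modulo $Z$. Therefore $\cR$ contains the two functions
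\[
  \mu_\pm(x,y)=\Bigl(\bigl((Z\pm1)^x\bigr)^y\bmod Z^2\Bigr)\bmod(Z-1).
\]
For $\mu_+$ the inner remainder is $xyZ+1$. For $\mu_-$ it is $xyZ-1$,
provided that $xy$ is odd. Hence $\mu_+(x,y)=xy+1$ always, and
$\mu_-(x,y)=xy-1$ when $xy$ is odd.

Now put $H=(3^{2^x})^{2^y}>x+y$ and $G=\mu_+(H,1)=H+1$. As $G$ is even,
$xG+1$ and $yG+1$ are odd. Thus
\[
  \mu_-\bigl(\mu_+(x,G),\mu_+(y,G)\bigr)=xyG^2+(x+y)G.
\]
Reducing this number modulo $G^2$ and then modulo $H$ leaves $x+y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Both classes are contained in $\E$. Lemma~\ref{lem:addition} and
Theorem~\ref{thm:positive} give $\cR=\E$.

For $\cQ$, we use an increasing version of the geometric recovery
in~\cite{Shunia2026}. Let $f\in\E$, choose $T\in\cP$ with $f<T$, and put
$Z=4^T$. Then $Z-1>f$, and both $Z$ and $Z-1$ belong to $\cQ$, the latter
by~\eqref{eq:third}. Put $\theta=Z/(Z-1)$, and let $k$ be the least natural
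number with $\theta^k\geq2f$. Bernoulli's inequality gives $k\leq2fZ$, so
$k$ is an elementary function of $\mathbf x$. If $f=0$, then
$\theta^k=1$. If $f\geq1$, then $k\geq1$, and minimality gives
\[
  2f\leq\theta^k<2f\theta=2f+\frac{2f}{Z-1}<2f+2.
\]
In both cases
\[
  f=\left\lfloor\frac{Z^k}{2(Z-1)^k}\right\rfloor,
\]
and this belongs to $\cQ$ by Lemmas~\ref{lem:successor}
and~\ref{lem:exponents}.

Finally, $\lfloor x^y/z\rfloor$ yields the generators of $\cQ$ at $y=1$ and
at $z=1$. Likewise, $x^y\bmod z$ yields those of $\cR$ at $y=1$ and at
$z=0$.
\end{proof}

\section{All arithmetic bases}\label{sec:classification}

We abbreviate the seven standard operations as
\[
  \mathcal O=\{+,\ \dotminus,\ \times,\ /,\ \mathrm{mod},\ 2^x,\ x^y\},
\]
where $/$ denotes integer division.

\begin{lemma}[Five incomplete sets]\label{lem:incomplete}
None of the following sets is a substitution basis:
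\begin{gather*}
  \text{\rm(a) }\{+,\dotminus,\times,/,\mathrm{mod}\},\qquad
  \text{\rm(b) }\{+,\dotminus,\times,2^x,x^y\},\qquad
  \text{\rm(c) }\{\dotminus,/,\mathrm{mod},2^x\},\\
  \text{\rm(d) }\{+,\times,/,2^x\},\qquad
  \text{\rm(e) }\{\times,\mathrm{mod},2^x\}.
\end{gather*}
More precisely, the set~{\rm(b)} does not generate $x\bmod2$.
\end{lemma}

\begin{proof}
Terms over~(a) have polynomial growth.

A unary term over~(b) extends to a function on $[0,\infty)$ that is
definable in the real exponential field. By Wilkie's
theorem~\cite{Wilkie1996}, every subset of $\mathbb R$ definable in that
field is a finite union of points and intervals. The zero set of the term
therefore cannot contain every even natural number and omit every odd one.

For~(c) we use Je\v r\'abek's argument from~\cite[Section~4]{PSS2026}. Each
binary operation in the set is bounded by its first argument. By induction,
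each term is bounded by a function of one of its variables, which excludes
$x+y$. Case~(d) is Shunia's theorem~\eqref{eq:shunia-negative}.

For~(e), we show by induction that a unary term, evaluated at powers of
two, takes only values $j2^e$ with $e\in\N$ and $j$ in a bounded subset of
$\N$. Constants, the variable, products, and exponentials clearly have this
property. Consider $j2^e\bmod j'2^{e'}$, where we may assume $j'\geq1$. If
$e\leq e'$, it is a multiple of $2^e$ not exceeding $j2^e$. Otherwise it is
a multiple of $2^{e'}$ smaller than $j'2^{e'}$. This completes the
induction, and the property excludes $x+1$.
\end{proof}

\begin{theorem}[Classification]\label{thm:classification}
A subset of $\mathcal O$ is a substitution basis for $\E$ if and only if it
contains one of the seven sets
\begin{gather*}
  \{/,\ x^y\},\qquad\{\mathrm{mod},\ x^y\},\qquad
  \{+,\ \mathrm{mod},\ 2^x\},\qquad\{+,\ \dotminus,\ /,\ 2^x\},\\
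  \{\times,\ \dotminus,\ /,\ 2^x\},\qquad
  \{\times,\ \dotminus,\ \mathrm{mod},\ 2^x\},\qquad
  \{\times,\ /,\ \mathrm{mod},\ 2^x\}.
\end{gather*}
\end{theorem}

\begin{proof}
The first two sets are bases by Theorem~\ref{thm:two}. The next two are the
known bases recalled in Section~\ref{sec:intro}. For the remaining three,
it is enough to generate addition. With $H=2^x2^y$, the identity
$x+y=H\dotminus((H\dotminus x)\dotminus y)$ settles the fifth and sixth
sets. For the seventh, put $Z=2^{2H}$. Then $Z-1>x+y$ is available
by~\eqref{eq:third}, and
\[
  \left\lfloor\frac{2^{2Hx}\,2^{2Hy}}{Z-1}\right\rfloor\bmod(Z-1)
  =\Biggl(\sum_{0\leq i<x+y}Z^i\Biggr)\bmod(Z-1)=x+y.
\]

Conversely, let $\mathcal B\subseteq\mathcal O$ be a basis. It lies in none
of the sets of Lemma~\ref{lem:incomplete}. By~(b), it contains division or
remainder, so we are done if $x^y\in\mathcal B$. Suppose that
$x^y\notin\mathcal B$. Then $\mathcal B$ contains $2^x$ by~(a), and one of
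$+,\times$ by~(c). If it omits remainder, it contains division, and it
contains $\dotminus$ by~(d). This gives the fourth or fifth set. If it
contains remainder and addition, we have the third set. In the remaining
case it contains remainder and multiplication but not addition. By~(e) it
contains $\dotminus$ or division, which gives the sixth or seventh set.
\end{proof}

\section{Predicates, universality, and complexity}\label{sec:predicates}

For truth values, the number of divisions can be determined exactly.

\begin{corollary}[One division for predicates]\label{cor:predicates}
For every elementary predicate $P$ there are positive $A,B\in\cP$ such that
\[
  P(\mathbf x)\ \Longleftrightarrow\
  \lfloor A(\mathbf x)/B(\mathbf x)\rfloor\text{ is odd}.
\]
Its characteristic function is
$1\dotminus\bigl(B\dotminus(A\bmod2B)\bigr)$. Thus one occurrence of a
division or remainder suffices for every elementary predicate, and some
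elementary predicates need one.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:positive} to the characteristic function, with
$d=1$. The number $A=2^{a_0}$ is even and the inner modulus $B$ is odd, so
$A\bmod B$ and $\lfloor A/B\rfloor$ have the same parity. The quotient is
odd exactly when $A\bmod2B\geq B$, which gives the displayed term. The
lower bound is Lemma~\ref{lem:incomplete}(b).
\end{proof}

Istrate, Prunescu, and Shunia~\cite{IPS2026} constructed a universal
arithmetic term and proved that the existence of a zero of a unary term is
undecidable. Both phenomena already occur within the normal form.

\begin{corollary}[Universality]\label{cor:universal}
There is one term $U(p,x,t)$ of the form~\eqref{eq:positive} such that
every unary elementary function equals $U(p,x,\exp_h(x))$ for suitable
constants $p,h$. It is undecidable, given unary terms $A,B$ in addition and
$2^x$, whether $\lfloor A(n)/B(n)\rfloor$ is odd for some $n$.
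\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:positive} to the elementary function that returns
the output of machine $p$ on input $x$ if it halts within $t$ steps, and
returns zero otherwise. For the second assertion, apply
Corollary~\ref{cor:predicates} to the predicate that a given machine halts
on empty input within $n$ steps. The terms $A,B$ are obtained effectively
from the machine, so the halting problem reduces to the stated question.
\end{proof}

The construction also locates the computational difficulty of a single
coefficient in~\eqref{eq:series}.

\begin{corollary}[Lagged Fibonacci numbers]\label{cor:parity}
Given $\alpha,\beta,N$ in binary, with $1\leq\alpha<\beta$, deciding whether
$F^1_{\alpha,\beta}(N)$ is odd is $\oplus\mathrm P$-complete under
polynomial-time many-one reductions.
\end{corollary}

\begin{proof}
By~\eqref{eq:line}, the parity in question is that of the number of pairs
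$(u,v)\in\N^2$ with $\beta u+\alpha v=N$ and $u\wedge v=0$. So the problem
lies in $\oplus\mathrm P$. Deciding whether a formula in conjunctive normal
form has an odd number of satisfying assignments is
$\oplus\mathrm P$-complete~\cite[Chapter~18]{Papadimitriou1994}. Each clause
is a rule with $J=\{0\}$, whose offsets are the indices of its variables.
Apply Lemma~\ref{lem:mask} with the least admissible $Q$, and then
Lemma~\ref{lem:count} with $m=1$. Their formulas produce $\alpha,\beta,N$,
of $O(\ell)$ bits each, in polynomial time.
\end{proof}

\begin{remark}[What remains open]
The normal forms control the number and position of the divisions. The
exponents are long terms with enormous values, and we do not improve the
operation counts of~\cite{SP2026}. The nesting of divisions is optimal,
since $\lfloor A/B\rfloor\bmod C=\lfloor A/B\rfloor-C\lfloor A/(BC)\rfloor$
has no division inside another. Their number is optimal for predicates. For
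arbitrary elementary functions, we have shown that two divisions suffice
and that at least one is needed. We expect that some elementary function
is not of the form $A\bmod B$ with $A,B$ free of division, but we have not
proved this.
\end{remark}

\section*{AI Assistance Disclosure}
The results and the text of this paper were produced by an AI system,
taking~\cite{Shunia2026} as its starting point. The proofs have not been
checked by a proof assistant.

\end{document}
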